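\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\p}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\Ol}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\te}{\tilde\epsilon}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\bg}{\mathbf g}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\wt}{\omega_{\rm tot}}

\title{\bf Nonlinear stability of accelerated expansion when the dark sector is non-minimally coupled to curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study cosmologies in which a dark matter fluid and a canonical scalar field couple to the Ricci scalar through a term $F(n,\phi)R$. Earlier stability results for their accelerating phases concern linear, homogeneous perturbations. We prove that an accelerating homogeneous attractor with non-vanishing coupling is stable under the full nonlinear equations if the effective chemical potential of the fluid is positive. The perturbations are small, irrotational and isentropic, and have no symmetry. If the chemical potential is negative, linear perturbations diverge in finite time. For the exponential interaction this gives a sharp criterion in closed form. Its phantom critical points can attract homogeneous solutions, but inhomogeneities always destabilize them. A power-law interaction has phantom solutions which are nonlinearly stable up to the big rip.
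\end{abstract}

\section{Introduction}

The present acceleration of the universe is often attributed to a canonical scalar field, which acts as dark energy (DE) \cite{Copeland}. Neither DE nor dark matter (DM) has been identified, so it is natural to let them couple non-minimally to gravity. Starting from Brown's fluid action \cite{Brown}, Bettoni and Liberati \cite{BL} coupled the fluid variables to curvature and derived the background and linear perturbation equations. Ballesteros \cite{Ballesteros} observed that a conformal transformation turns a coupling to the Ricci scalar into a gradient energy for the density. Recent work treats the variational formulation and homogeneous dynamics of related couplings \cite{Ashi,BJA}, and the background and linear perturbations of DM coupled to the Einstein tensor \cite{Silveravalle}.

The closest earlier work is that of Hussain, Chatterjee and Bhattacharya \cite{HCB}, who coupled both dark components to the Ricci scalar. They reported stable accelerating critical points with non-zero coupling, located numerically for sample parameters, and left open whether stable phantom points exist. Stability there refers to the Jacobian of the homogeneous system. For minimally coupled fields and fluids much more is known: accelerated expansion is stable under the full Einstein equations, without symmetry \cite{HR,Ringstrom,RS13}. We know of no such result for a curvature-coupled fluid. The existing theorems do not apply, because the Euler equation now contains the gradient of the Ricci scalar.

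This leaves three questions. Which coupled accelerating phases attract homogeneous solutions? Which of them survive inhomogeneous, nonlinear perturbations? Can a phantom phase do so? We show that the second question is decided by the sign of the effective chemical potential $\mu=\rho_{,n}-\frac12F_{,n}R$, which controls an elliptic equation for the lapse. We then answer all three for the exponential interaction of Ref.~\cite{HCB}. For a power-law interaction, which is mentioned there but not analyzed, we find nonlinearly stable phantom solutions. Along the way we correct the homogeneous equations of Ref.~\cite{HCB}.

Section \ref{sec:eq} sets up the field equations and section \ref{sec:crit} finds the critical points. The stability theorems are in section \ref{sec:stab}, and section \ref{sec:concl} discusses their scope. The nonlinear estimates are proved in the appendices.

\section{Dynamics of the coupled field--fluid system}
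\label{sec:eq}

In units $8\pi G=1$ the action is
\begin{equation}\label{action}
S=\int d^4x\left\{\sqrt{-g}\left[\tfrac12F(n,\phi)R-\rho(n)-\tfrac12(\p\phi)^2-V(\phi)\right]+J^\mu\varphi_{,\mu}\right\},
\end{equation}
where $F=1+\alpha f$, $J^\mu=\sqrt{-g}\,nU^\mu$, $n$ is the particle number density and $U^\mu$ is the fluid velocity. This is the action of Ref.~\cite{HCB} for isentropic, irrotational flow. The omitted multipliers follow by integration along the flow lines, so every solution also solves the unrestricted theory. The fluid equations are
\begin{equation}\label{fluid}
\nb_\mu(nU^\mu)=0,\qquad \varphi_{,\nu}=-\mu U_\nu,\qquad \mu=\rho_{,n}-\tfrac12F_{,n}R .
\end{equation}

\subsection{Homogeneous equations}

For a flat FLRW metric we normalize $n=a^{-3}$. The solutions are the zero-energy motions of
\begin{equation}\label{mini}
L=a^3\left[-3FH^2-3H\dot F+\tfrac12\dot\phi^2-V-\rho\right].
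\end{equation}
We write $\epsilon=-\dot H/H^2$, so that the total equation of state (EoS) is $\wt=-1+\frac23\epsilon$ and $R=6(2-\epsilon)H^2$. The expansion accelerates if $\epsilon<1$ and is phantom if $\epsilon<0$.

The first Friedmann equation and the Klein--Gordon equation of \eqref{mini} agree with Ref.~\cite{HCB}. That paper also infers a further relation from the Bianchi identity and builds it into its autonomous systems. For $f=f(n)$ the relation reads $nf_{,nn}/f_{,n}=(\dot H-4H^2)/3H^2$. It does not follow from the action: Eq.~\eqref{div} below shows that the matter equations already imply the required conservation law. For instance, dust with $f=\rho$ and no field has $3H^2=\rho/(1-2\alpha\rho)$, so $\dot H/H^2\to-3/2$, whereas the relation demands $\dot H=4H^2$. Moreover, for dust $\Omega_m=\rho/3H^2$ obeys $d\ln\Omega_m/d\ln a=3\wt$. An accelerating critical point must therefore have $\Omega_m=0$, unlike the points $P_6$ tabulated there. We derive the critical points afresh in section \ref{sec:crit}.

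\subsection{Equations without symmetry}

Assume $F>0$ and $F_{,n}\neq0$, and define
\begin{equation}
\tilde g_{\mu\nu}=Fg_{\mu\nu},\qquad u^\mu=F^{-1/2}U^\mu,\qquad e^{-3\ell}=nF^{-3/2}.
\end{equation}
Let $\psi^I=(\ell,\chi)$ be coordinates on the $(n,\phi)$ plane. We take $\tilde g$, $\psi$, $\varphi$ and the direction of $u$ as independent variables. This change of variables is invertible, and up to a boundary term it gives
\begin{gather}
S=\int d^4x\sqrt{-\tilde g}\left[\tfrac12\tilde R-\tfrac12G_{IJ}\p_\mu\psi^I\p^\mu\psi^J-\V+e^{-3\ell}u^\mu\varphi_{,\mu}\right],\\
G_{IJ}d\psi^Id\psi^J=\tfrac32(d\ln F)^2+F^{-1}d\phi^2,\qquad \V=(V+\rho)/F^2 .\label{G}
\end{gather}
Variation of the direction makes $u$ parallel to the gradient of $\varphi$. The last term then becomes a cuscuton term \cite{cuscuton} with a field-dependent coefficient. Its value is
\begin{equation}\label{W}
W=e^{-3\ell}u^\mu\varphi_{,\mu}=n\mu/F^2,
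\end{equation}
and its stress tensor is $W(u_\mu u_\nu+\tilde g_{\mu\nu})$. Besides number conservation, the field equations are
\begin{align}
\tilde R_{\mu\nu}&=G_{IJ}\p_\mu\psi^I\p_\nu\psi^J+\V\tilde g_{\mu\nu}+W\left(u_\mu u_\nu-\tfrac12\tilde g_{\mu\nu}\right),\label{ein}\\
\tilde\Box\psi^I&=-\Gamma^I_{JK}\p_\mu\psi^J\p^\mu\psi^K+G^{IJ}\V_{,J}+3WG^{I\ell},\label{wave}
\end{align}
where $\Gamma^I_{JK}$ is the connection of $G_{IJ}$.

For $W\ne0$ we use the level sets of $\varphi$ as time slices, with comoving coordinates:
\begin{equation}\label{gauge}
\tilde g=-N^2d\tau^2+h_{ij}dx^idx^j,\qquad u=N^{-1}\p_\tau,\qquad NW=e^{-3\ell}\varphi'(\tau).
\end{equation}
From now on $\nb$ is the connection of $h$. Put $\theta=k^i{}_i$ and $\Pi^{JK}=\pi^J\pi^K-\nb^i\psi^J\nb_i\psi^K$, with $k$ and $\pi$ defined by the first line below. The evolution equations are
\begin{subequations}\label{ev}
\begin{align}
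\p_\tau h_{ij}&=2Nk_{ij},\qquad \p_\tau\psi^I=N\pi^I,\label{ev1}\\
\p_\tau k^i{}_j&=\nb^i\nb_jN-N\left[R^i{}_j[h]+\theta k^i{}_j-G(\nb^i\psi,\nb_j\psi)-(\V-\tfrac12W)\delta^i_j\right],\label{ev2}\\
\p_\tau\pi^I&=\nb^i(N\nb_i\psi^I)-N\left[\theta\pi^I+\Gamma^I_{JK}\Pi^{JK}+G^{IJ}\V_{,J}+3WG^{I\ell}\right].\label{ev3}
\end{align}
\end{subequations}
The constraints, of which the last is number conservation, are
\begin{equation}\label{con}
\begin{gathered}
R[h]+\theta^2-k^i{}_jk^j{}_i=G(\pi,\pi)+G(\nb^i\psi,\nb_i\psi)+2\V,\\
\nb^ik_{ij}-\p_j\theta=G(\pi,\p_j\psi),\qquad \theta=3\pi^\ell .
\end{gathered}
\end{equation}

The acceleration of $u$ is $\nb\ln N$. By \eqref{gauge}, the divergence of the fluid stress tensor is therefore $W\theta u_\nu-3W\nb_\nu\ell$. By \eqref{wave}, that of the scalars is $3W\p_\nu\ell$. The sum is
\begin{equation}\label{div}
\tilde\nb^\mu T_{\mu\nu}=W(\theta-3\pi^\ell)u_\nu ,
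\end{equation}
which vanishes by number conservation.

The lapse is fixed by preserving $\theta=3\pi^\ell$ in time. Insert \eqref{ein} in the Raychaudhuri identity $\p_\tau\theta=\nb^2N-N(k^i{}_jk^j{}_i+\tilde R_{uu})$ and subtract three times the $\ell$ component of \eqref{ev3}. The result is
\begin{equation}\label{lapse}
-\nb^i\left(e^{3\ell}\nb_i(e^{-3\ell}N)\right)+\B N=\Xi\,e^{-3\ell}\varphi',
\end{equation}
where
\begin{equation}
\begin{gathered}
\B=k^i{}_jk^j{}_i+G(\pi,\pi)-\V-3\theta\pi^\ell-3\Gamma^\ell_{JK}\Pi^{JK}-3G^{\ell J}\V_{,J},\\
\Xi=9G^{\ell\ell}-\tfrac32 .
\end{gathered}
\end{equation}
On a flat FLRW solution with $\V>0$, the Hubble rate $\tilde H=\pi^\ell$ satisfies $\tilde H^2\le G^{\ell\ell}G(\pi,\pi)<6G^{\ell\ell}\tilde H^2$, by the Cauchy--Schwarz inequality and \eqref{con}. Hence on such a solution
\begin{equation}\label{sign}
\B=\Xi W,\qquad \Xi>0 .
\end{equation}
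The operator in \eqref{lapse} is thus positive exactly when $\mu>0$.

\section{Critical points with non-vanishing curvature coupling}
\label{sec:crit}

We say that a model has a \emph{scaling regime} if, for some choice of $\chi$ and constants $\te$, $\tilde s<2$ and $\nu_1,\dots,\nu_k>0$, the quantities
\begin{equation}\label{scaling}
G_{IJ},\qquad e^{2\te\ell}\V,\qquad e^{-\tilde s\ell}F
\end{equation}
are smooth, positive (definite) functions of $\chi$ and $w=(e^{-\nu_1\ell},\dots,e^{-\nu_k\ell})$ near $(\chi,w)=(\chi_*,0)$. The variables $w$ describe terms that redshift away, such as the rest energy of the DM. Setting $w=0$ defines the \emph{limit model}.

A \emph{coupled critical point} is an expanding flat FLRW solution of the limit model with $\chi\equiv\chi_*$. On it $\tilde H\propto e^{-\te\ell}$, the ratio $W_*=W/\tilde H^2$ is constant, and
\begin{equation}
\epsilon=\frac{2\te-\tilde s}{2-\tilde s}.
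\end{equation}
In particular $\epsilon<1$ if and only if $\te<1$. By \eqref{con} and \eqref{sign}, the flat FLRW equations of the limit model form a planar autonomous system for $(\chi,d\chi/d\ell)$. The point is a \emph{sink} if both eigenvalues of this system have negative real part.

We now treat two interactions with dust, $\rho=n$, absorbing mass scales into $\alpha$. We regard $a=n^{-1/3}$ as a function on the $(n,\phi)$ plane. In both limit models, eliminating time from \eqref{mini} by the zero-energy condition gives a Jacobi action proportional to
\begin{equation}
\int a^c e^{\varkappa\chi}\sqrt{A(\chi)-2B(\chi)\chi'-\chi'^2}\;d\ln a,\qquad \chi'=\frac{d\chi}{d\ln a}.
\end{equation}
The square root equals $A^{1/2}-A^{-1/2}B\chi'-\frac12A^{-3/2}(A+B^2)\chi'^2+O(\chi'^3)$. Up to terms quadratic in derivatives, the equation of motion is then
\begin{equation}\label{osc}
\left(1+\frac{B^2}{A}\right)(\chi''+c\chi')+\Phi(\chi)=0,\qquad \Phi=\varkappa A+\tfrac12A_{,\chi}+cB .
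\end{equation}
The critical points are the zeros of $\Phi$ with $A>0$. For $c>0$ they are sinks if $\Phi_{,\chi}>0$ and saddles if $\Phi_{,\chi}<0$. Using $\ln a$ instead of $\ell$ as time only rescales the eigenvalues by a positive factor. In these limit models $n\mu=-\frac12\alpha\beta fR$, so at an accelerating point
\begin{equation}\label{signW}
W_*\ \text{has the sign of}\ -\alpha\beta .
\end{equation}

\subsection{Exponential type interaction}

The model of Ref.~\cite{HCB} is
\begin{equation}\label{modelI}
f=\rho^\beta e^{\gamma\phi},\qquad V=V_0e^{\lambda\phi},\qquad \alpha\beta\gamma\ne0,\quad V_0>0 .
\end{equation}
Put $q=3\beta/\gamma$ and $\chi=\phi-q\ln a$, so that $z\equiv\alpha f=\alpha e^{\gamma\chi}$. If $z$ and $V/H^2$ are non-zero constants, then $\dot\phi=qH$ and
\begin{equation}
\epsilon=-\tfrac12\lambda q,\qquad \wt=-1-\beta\lambda/\gamma .
\end{equation}
We assume $\epsilon<1$ and exclude the degenerate case $(2-\epsilon)\gamma=\lambda$. Since $\ell=\ln a+\frac12\ln(1+z)$, the metric \eqref{G} depends only on $\chi$, and its determinant is $\frac32q^2\gamma^2z^2/F^3>0$. Thus \eqref{scaling} holds with $\tilde s=0$, $\te=\epsilon$ and $\nu_1=3-2\epsilon$.

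From \eqref{mini} we read off
\[
A=6(1+z)-q^2,\qquad B=q-3\gamma z,\qquad c=3-\epsilon,\qquad \varkappa=\lambda/2 .
\]
Hence $\Phi=3[\lambda+q-((2-\epsilon)\gamma-\lambda)z]$, and its only zero has
\begin{equation}\label{zstar}
z_*=\frac{3\beta+\gamma\lambda}{\gamma[(2-\epsilon)\gamma-\lambda]},\qquad \Phi_{,\chi}=-3(3\beta+\gamma\lambda).
\end{equation}
The point exists when $\alpha z_*>0$ and $6(1+z_*)>q^2$. It is a sink exactly when $3\beta+\gamma\lambda<0$. Using $\Phi=0$ we also find
\begin{equation}\label{nec}
n\mu=-3\beta z_*(2-\epsilon)H^2=(2\epsilon F-q^2)H^2 ,
\end{equation}
so every phantom point of this model has $W_*<0$.

\subsection{Power-law type interaction}

Next take $\phi>0$ and
\begin{equation}\label{modelII}
f=\rho^\beta\phi^\gamma,\qquad V=V_0\phi^{2r},\qquad \alpha,V_0>0,\quad\beta<0,\quad\gamma<2 .
\end{equation}
For $\gamma=0$ only the DM is coupled to curvature. Define
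\begin{equation}
s=\frac{6\beta}{\gamma-2}>0,\qquad \phi=a^{s/2}e^\chi,\qquad \xi=\alpha e^{(\gamma-2)\chi},\qquad \epsilon=\tfrac12s(1-r),
\end{equation}
and assume $\epsilon<1$. Then $F=1+\xi\phi^2$ and
\[
\ell=(1+\tfrac12s)\ln a+\tfrac12\ln(\alpha e^{\gamma\chi}+a^{-s}).
\]
Let $\nu_1=\tilde s=2s/(2+s)$. By the implicit function theorem, $a^{-s}$ and $\ln a-2\ell/(2+s)$ are smooth functions of $\chi$ and $e^{-\nu_1\ell}$. This gives \eqref{scaling} with
\[
\te=\frac{2\epsilon+s}{2+s},\qquad \nu_2=\frac{2(3+rs)}{2+s}>0 .
\]
The limit model has $F=\xi\phi^2$ and no rest energy. Its metric $\frac32(d\ln F)^2+\xi^{-1}(d\ln\phi)^2$ is positive definite because $\beta\ne0$.

In this case
\[
A=6(1+s)\xi-\tfrac14s^2,\qquad B=\tfrac12s-3\gamma\xi,\qquad c=3+s-\epsilon,\qquad\varkappa=1+r .
\]
Hence $\Phi=3(\frac12s-\Upsilon\xi)$, where $\Upsilon=\gamma(2-\epsilon)-2r(1+s)$. The critical point has
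\begin{equation}\label{xistar}
\xi_*=\frac{s}{2\Upsilon},\qquad \wt=-1+\frac{s(1-r)}3,\qquad \Phi_{,\chi}=-9\beta>0 .
\end{equation}
It exists when $0<s\Upsilon<12(1+s)$. It is always a sink, it has $W_*>0$ by \eqref{signW}, and it is phantom for $r>1$. Table \ref{tab} lists exact examples for both interactions.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccccc}
\hline
Model & $(\beta,\gamma,\lambda\text{ or }r)$ & Sign of $\alpha$ & $z_*$ or $\xi_*$ & $\wt$ & Without symmetry\\
\hline\hline
\eqref{modelI} & $(-\frac1{12},\frac14,\frac12)$ & $+$ & $8$ & $-\frac56$ & Stable\\
\eqref{modelI} & $(1,-6,\frac45)$ & $-$ & $-\frac3{116}$ & $-\frac{13}{15}$ & Stable\\
\eqref{modelI} & $(-\frac13,2,-1)$ & $-$ & $-\frac3{11}$ & $-\frac76$ & Unstable\\
\eqref{modelII} & $(-\frac19,0,-1)$ & $+$ & $\frac1{16}$ & $-\frac79$ & Stable\\
\eqref{modelII} & $(-\frac1{240},\frac{19}{10},\frac32)$ & $+$ & $\frac{20}{27}$ & $-\frac{25}{24}$ & Stable\\
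\hline
\end{tabular}
\caption{Coupled critical points. All five are sinks of the homogeneous system. The last column follows from Theorems \ref{thm1} and \ref{thm2}.}
\label{tab}
\end{table}

\section{Dynamical stability without symmetry}
\label{sec:stab}

We return to an arbitrary model with an accelerating coupled critical point. Space is the torus $\mathbb T^3$, and $\|\cdot\|_j$ is the Sobolev norm with $j$ derivatives in $L^2$. Both theorems concern the full model, including the terms described by $w$.

\subsection{Positive chemical potential}

Let $H_*(\tau)\propto e^{-\te\tau}$ be the value of $\tilde H$ on the critical point at $\ell=\tau$. We fix the time coordinate by $\varphi'=W_*H_*e^{3\tau}$ and introduce dimensionless variables:
\begin{equation}\label{vars}
\begin{gathered}
h_{ij}=a_0^2e^{2\tau}\hat h_{ij},\qquad K^i{}_j=k^i{}_j/H_*,\qquad P^I=\pi^I/H_*,\qquad \hat N=H_*N,\\
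\hat\psi=(\hat\ell,\hat\chi)=(\ell-\tau,\chi-\chi_*),\qquad \hat w=(e^{-\nu_1\tau},\dots,e^{-\nu_k\tau}),\qquad \eta=\frac1{a_0e^\tau H_*}.
\end{gathered}
\end{equation}
Here $a_0$ is a constant. The function $\eta\propto e^{-(1-\te)\tau}$ is the ratio of the Hubble radius to the size of the torus. We measure initial data at $\tau=\tau_0$ by
\begin{equation}
\I=\|(\hat h_{ij}-\delta_{ij},\hat\psi)\|_{m+1}+\|(K^i{}_j-\delta^i_j,P^I-\delta^I_\ell)\|_m+|\hat w| .
\end{equation}

\begin{theorem}\label{thm1}
Suppose that an accelerating coupled critical point is a sink and has $W_*>0$. Then there are an integer $m$ and a rate $b>0$, and for each $\eta_0>0$ there are constants $\I_0,C>0$, with the following property. All data satisfying \eqref{con}, $\eta(\tau_0)\le\eta_0$ and $\I\le\I_0$ evolve into a solution on $[\tau_0,\infty)\times\mathbb T^3$, unique in this gauge. For some metric $\hat h^\infty$ with $\|\hat h^\infty_{ij}-\delta_{ij}\|_3\le C\I$,
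\begin{equation}\label{decay}
\big\|(\hat h-\hat h^\infty,\ \hat\psi,\ K^i{}_j-\delta^i_j,\ P^I-\delta^I_\ell,\ \hat N-1)\big\|_3\le C\I e^{-b(\tau-\tau_0)} .
\end{equation}
The local EoS, defined from the expansion rate of $U^\mu$, tends uniformly to its critical value. If $\epsilon\ge0$, the metric $g$ is future causally geodesically complete. If $\epsilon<0$, the expansion rate diverges in finite proper time on every flow line.
\end{theorem}

The proof is in appendices \ref{app:local} and \ref{app:global}. By \eqref{sign}, the lapse equation can be inverted uniformly in $\eta$, and the remaining system is symmetric hyperbolic. Acceleration then damps the spatial gradients, so that the homogeneous system governs each flow line.

The theorem covers a neighbourhood of every flat FLRW solution that tends to the point, from a sufficiently late time on. Since $\eta_0$ is arbitrary and $\eta$ may be as small as we like, the torus may contain any number of Hubble volumes. Appendix \ref{app:data} constructs admissible data with arbitrary small profiles of $n$ and $\phi$.

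\subsection{Negative chemical potential}

\begin{theorem}\label{thm2}
Suppose that a flat FLRW solution tends to an accelerating coupled critical point with $W_*<0$. Fix a sufficiently late initial time and any sufficiently large wave vector $\mathbf p$. Then all linear scalar perturbations with this wave vector, outside a proper linear subspace, become unbounded at a finite time at which the background is regular.
\end{theorem}

\begin{proof}
Use the gauge \eqref{gauge} with $N=1$ on the background, and let a dot denote $\p_\tau$. Let $\tilde a$ be the scale factor of $\tilde g$. The vector $X=(\delta\psi^I,\delta\pi^I)$ consists of perturbations of scalars on slices of unperturbed $\varphi$, so it is gauge invariant. The three linearized constraints determine the two scalar parts of $\delta k^i{}_j$ and the spatial curvature, and leave $X$ free. While the lapse equation is solvable they propagate, by the linearization of the argument in appendix \ref{app:local}.

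To first order $k^i{}_jk^j{}_i=\theta^2/3$ and $\theta=3\pi^\ell$. We may therefore treat $\B$ as the function
\[
\B(\psi,\pi)=G(\pi,\pi)-6(\pi^\ell)^2-\V-3\Gamma^\ell_{JK}\pi^J\pi^K-3G^{\ell J}\V_{,J}.
\]
Write $\delta N=3\delta\ell+\mathcal N$, and recall that $NW$ depends only on $\ell$ and time. Equations \eqref{ev1}, \eqref{ev3} and \eqref{lapse} become
\[
\dot X=\mathsf MX+\mathcal N\,Y,\qquad D\mathcal N=\mathsf L(X)\equiv-\delta\B+W\delta\Xi-6\B\,\delta\ell .
\]
Here $\mathsf M$ is a matrix that is regular at all finite times, and
\[
Y=(\dot\psi^I,\ \dot\pi^I+3WG^{I\ell}),\qquad D=|\mathbf p|^2/\tilde a^2+\B .
\]
From $\dot G^{\ell\ell}=-2\Gamma^\ell_{IJ}G^{I\ell}\pi^J$ we get $3G^{I\ell}\p\B/\p\pi^I=\dot\Xi-4\tilde H\Xi$. Together with \eqref{sign}, this gives
\[
\mathsf L(Y)=-\dot\B-W(\dot\Xi-4\tilde H\Xi)+W\dot\Xi-6\tilde H\B=-\dot D-2\tilde HD .
\]
The closed system for $X$ has trace $\operatorname{tr}\mathsf M+\mathsf L(Y)/D$. By Liouville's formula, its Wronskian is a non-zero multiple of
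\[
\frac{1}{\tilde a^2D}\exp\int\operatorname{tr}\mathsf M\,d\tau .
\]
For large $|\mathbf p|$, $D$ is initially positive. On the other hand $\tilde a^2\B\to-\infty$, because $\B/\tilde H^2$ has a negative limit and $\tilde a\tilde H\to\infty$. So $D$ has a first zero at a finite time, and the Wronskian diverges there. The solutions that stay bounded therefore form a proper subspace.
\end{proof}

\subsection{Application to the two interactions}

Combining the theorems with \eqref{signW}, \eqref{zstar}, \eqref{nec} and \eqref{xistar} gives the following classification.

\begin{corollary}
\leavevmode
\begin{itemize}
\item The accelerating point \eqref{zstar} of the exponential model is nonlinearly stable if
\[
3\beta+\gamma\lambda<0\quad\text{and}\quad\alpha\beta<0,
\]
and is linearly unstable otherwise. Phantom sinks exist for an open set of parameters, and all of them are unstable to inhomogeneous perturbations.
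\item The accelerating point \eqref{xistar} of the power-law model is nonlinearly stable whenever it exists. It is phantom for an open set of parameters.
\end{itemize}
\end{corollary}

The two sets are open because they are defined by strict inequalities. They contain the third and fifth rows of Table \ref{tab}, respectively.

\section{Conclusion}
\label{sec:concl}

A dark sector that stays coupled to curvature can accelerate stably under the full field equations. Once the homogeneous eigenvalues are known, only the sign of $\rho_{,n}-\frac12F_{,n}R$ remains to be checked. A positive sign promotes a homogeneous sink to a nonlinear attractor without symmetry. A negative sign produces a finite-time divergence which the homogeneous system cannot detect.

This answers the question about phantom solutions raised in Ref.~\cite{HCB}. The exponential model has phantom points that are stable in the homogeneous sense, but none of them survives inhomogeneities. The power-law model has phantom solutions that do. It has long been known that a varying Planck mass permits phantom expansion with a canonical field \cite{Boisseau}. Here that mechanism operates with a curvature-coupled fluid and is nonlinearly stable.

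Our results concern small, irrotational, isentropic perturbations of the dark sector alone. They do not cover vorticity, or limits outside a scaling regime, such as those where $nF_{,n}/F\to0$. We also make no claim of observational viability. In the power-law model, in particular, the growth of the effective Planck mass would have to be confronted with data.

\appendix

\section{The initial value problem}
\label{app:local}

We combine the first-order variables of Anderson and York \cite{AY} with a constraint argument of Z4 type \cite{Z4}.

\paragraph{Reduced equations.}
Let $\mathcal E_{\mu\nu}$ be the left side of \eqref{ein} minus the right side. Introduce a new unknown $Z_j$ and set
\[
\mathcal Y_j=h^{ab}\left(\p_ah_{bj}-\tfrac12\p_jh_{ab}\right)-3\p_j\ell-Z_j,\qquad \mathcal Z=\theta-3\pi^\ell .
\]
We choose $Z_j$ initially so that $\mathcal Y_j=0$. We keep \eqref{gauge}, \eqref{ev1} and \eqref{ev3}, and replace the remaining equations by
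\begin{equation}\label{red}
\mathcal E_{ij}=\p_{(i}\mathcal Y_{j)},\qquad 2\mathcal E_{uj}=N^{-1}\p_\tau\mathcal Y_j-\p_j\mathcal Z,\qquad \mathcal E_{uu}=-N^{-1}\p_\tau\mathcal Z .
\end{equation}
The third equation is exactly \eqref{lapse}, by the computation that led to it.

The second is an evolution equation for $Z_j$. By the Codazzi identity, the terms of $N^{-1}\p_\tau Z_j$ that contain derivatives of $k$ or $\pi$ are
\[
\left(2h^{ab}\p_ak_{bj}-\p_j\theta-3\p_j\pi^\ell\right)-2\left(h^{ab}\p_ak_{bj}-\p_j\theta\right)-\p_j(\theta-3\pi^\ell)=0 .
\]
So $\p_\tau Z_j$ involves only first spatial derivatives of $h$, $\psi$ and $N$.

The first is an evolution equation for $k$. Write $\hat N=e^{3\hat\ell}Q$. The second derivatives of $\ell$ in $\nb_i\nb_jN$ are then absorbed by $Z_j$. Apart from $\p^2Q$, the principal part of $N^{-1}\p_\tau k_{ij}$ is $\frac12h^{ab}\p_a\p_bh_{ij}-\p_{(i}Z_{j)}$.

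\paragraph{First-order form.}
Put $K_{ij}=\hat h_{ia}K^a{}_j$ and
\begin{gather*}
\zeta_j=\eta Z_j,\qquad d_{aij}=\tfrac12\eta\,\p_a\hat h_{ij}-\hat h_{a(i}\zeta_{j)},\qquad e^I_a=\eta\,\p_a\psi^I,\\
\bv=(\hat h_{ij}-\delta_{ij},\hat\psi,K_{ij}-\delta_{ij},P^I-\delta^I_\ell,d,e,\zeta,\hat w),\qquad \bQ=(Q-1,\eta\,\p Q,\eta^2\p^2Q).
\end{gather*}
By \eqref{scaling}, time enters the rescaled equations only through $\hat w$ and through one factor $\eta$ for each spatial derivative. Let $\Ol$ denote any smooth function of $(\bv,\bQ)$ that vanishes at the origin. The critical point solves the limit model, so the evolution equations take the form
\begin{equation}\label{sym}
\begin{aligned}
\p_\tau K_{ij}&=\eta\hat N\hat h^{ab}\p_ad_{bij}+\Ol,&\qquad \p_\tau d_{aij}&=\eta\hat N\p_aK_{ij}+\Ol,\\
\p_\tau P^I&=\eta\hat N\hat h^{ab}\p_ae^I_b+\Ol,& \p_\tau e^I_a&=\eta\hat N\p_aP^I+\Ol,
\end{aligned}
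\end{equation}
together with $\p_\tau(\hat h,\hat\psi,\zeta,\hat w)=\Ol$. This system is symmetric hyperbolic. Its symmetrizer $\mathsf S$ contracts the index $a$ of $d$ and $e$ with $\hat h^{ab}$ and is otherwise the identity. In particular $\mathsf S$ does not involve $Q$.

The equations for $d$ and $e$ come from differentiating those for $\hat h$ and $\hat\psi$. When $d$ and $e$ are treated as independent unknowns, the errors in their definitions obey linear homogeneous ordinary differential equations. These errors therefore remain zero.

\paragraph{The lapse.}
Let $\Delta$ be the flat Laplacian and $\Xi_*$ the critical value of $\Xi$. By \eqref{sign}, Eq.~\eqref{lapse} reads
\[
(\Xi_*W_*-\eta^2\Delta)(Q-1)=\mathsf a_1(\bv)+\mathsf a_2(\bv)\bQ,
\]
where $\mathsf a_1,\mathsf a_2$ are smooth and vanish at $\bv=0$. Since $\Xi_*W_*>0$, the Fourier multiplier
\[
(1,\eta\p,\eta^2\p^2)(\Xi_*W_*-\eta^2\Delta)^{-1}
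\]
is bounded on every Sobolev space, uniformly in $\eta$ and in the order. For small $\|\bv\|_3$ a Neumann series gives a unique $\bQ$, with $\|\bQ\|_3\le C\|\bv\|_3$. The Moser inequalities \cite{Taylor} give
\begin{align*}
\|\mathsf a_1(\bv)\|_j&\le\left(|D\mathsf a_1(0)|+C\|\bv\|_3\right)\|\bv\|_j,\\
\|\mathsf a_2(\bv)\bQ\|_j&\le C\left(\|\bv\|_3\|\bQ\|_j+\|\bv\|_j\|\bQ\|_3\right).
\end{align*}
Applying these to the partial sums, we obtain
\begin{equation}\label{ell}
\|\bQ\|_j\le\left(C_0+C\|\bv\|_3\right)\|\bv\|_j,\qquad 3\le j\le m .
\end{equation}
Here $C$ and the required smallness may depend on $m$, but $C_0$ does not. Subtracting the equations for two values of $\bv$ shows in the same way that $\bv\mapsto\bQ$ is Lipschitz in $L^2$.

\paragraph{Local solution and energy estimate.}
The usual iteration for symmetric hyperbolic systems \cite{Taylor} uses only a bound on the coefficients in the high norm and a Lipschitz bound in $L^2$. We have just proved both. For $m\ge7$ it gives a unique local solution. Differentiating the equations in $\tau$ shows that this solution is $C^4$.

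Let $E=\sum_{|\iota|\le m}\int\langle\p^\iota\bv,\mathsf S\,\p^\iota\bv\rangle$ and differentiate in time. The linear part of $\Ol$ has constant coefficients. By \eqref{ell}, it contributes at most $(\Lambda+C\|\bv\|_3)E$, with $\Lambda>0$ \emph{independent of $m$}. The other contributions come from $\p_\tau\mathsf S$, from integrating the principal part by parts, from commutators, and from the nonlinear part of $\Ol$. By the Moser inequalities and \eqref{ell}, each is at most $C\|\bv\|_3E$, with $C=C(m,\eta_0)$. Thus
\begin{equation}\label{energy}
\frac{dE}{d\tau}\le\left(\Lambda+C\|\bv\|_3\right)E .
\end{equation}
In particular the solution continues for as long as $\|\bv\|_3$ stays small.

\paragraph{Constraints.}
Let $\mathcal D=\mathcal Y_jdx^j+\mathcal Zu_\mu dx^\mu$. Equations \eqref{red} state that $\mathcal E_{\mu\nu}$ equals $\tilde\nb_{(\mu}\mathcal D_{\nu)}$ plus terms linear in the undifferentiated $\mathcal D$. The derivation of \eqref{div} used only equations that we kept, so the Bianchi identity gives
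\[
\tilde\nb^\mu\left(\mathcal E_{\mu\nu}-\tfrac12\tilde g_{\mu\nu}\mathcal E^\sigma{}_\sigma\right)=-W\mathcal Zu_\nu .
\]
This is a linear homogeneous wave equation for $\mathcal D$. Initially $\mathcal D=0$, and hence $\mathcal E_{ij}=0$. The momentum and Hamiltonian constraints then give $\mathcal E_{uj}=\mathcal E_{uu}=0$, so $\p_\tau\mathcal D=0$ initially. Therefore $\mathcal D$ vanishes identically, and we have a solution of the original field equations.

\section{Global estimates}
\label{app:global}

We let the high norm grow at a rate independent of $m$ and recover lost derivatives by interpolation. This device was used for big bang singularities by Rodnianski and Speck \cite{RS22}.

\paragraph{Equations along a flow line.}
Let $\Sigma$ be the trace-free part of $K^i{}_j$, put $p=P^\chi/P^\ell$, and define
\[
\by=(\hat w,\Sigma,\hat\chi,p,\hat\ell),\qquad \bg=(\eta\p,\eta^2\p^2)(\hat h,\hat\psi,Q).
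\]
By \eqref{ell},
\begin{equation}\label{grad}
\|\bg\|_3\le C\eta\|\bv\|_5 .
\end{equation}
Use $K^i{}_i=3P^\ell$. Up to terms that vanish with $\bg$, the Hamiltonian constraint is
\[
(P^\ell)^2\left(6-G_{\ell\ell}-2G_{\ell\chi}p-G_{\chi\chi}p^2\right)=2\V/H_*^2+\Sigma^i{}_j\Sigma^j{}_i .
\]
Both sides are positive at the critical point. For given $\bg$, the lapse equation is a linear algebraic equation for $Q$, with coefficient close to $\Xi_*W_*$. Hence $P^\ell$ and $Q$ are smooth functions of $(\by,\bg,\hat h)$, and they are independent of $\hat h$ when $\bg=0$. Substitute them in \eqref{ev}. While $\|\bv\|_3$ and $\|\bg\|_3$ are small, we get
\begin{gather}
\p_\tau\by=\mathsf f(\by)+\mathsf r,\qquad \mathsf f(0)=0,\qquad\|\mathsf r\|_3\le C\|\bg\|_3,\label{ode}\\
\|\p_\tau\hat h\|_3\le C(\|\by\|_3+\|\bg\|_3),\qquad
\|\bv\|_3\le C\left(\|\hat h_{ij}-\delta_{ij}\|_3+\|\by\|_3+\|\bg\|_3\right).\label{low}
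\end{gather}

The matrix $D\mathsf f(0)$ is block triangular, with the following diagonal blocks.
\begin{itemize}
\item The variables $\hat w$ have eigenvalues $-\nu_1,\dots,-\nu_k$.
\item The shear obeys $\p_\tau\Sigma=(\te-3\hat NP^\ell)\Sigma$, with eigenvalue $\te-3$. It enters the other equations quadratically.
\item For $\hat w=\Sigma=0$, the pair $(\hat\chi,p)$ obeys the planar system of section \ref{sec:crit}, multiplied by $d\ell/d\tau=\hat NP^\ell$. This factor is $1$ at the origin, so the eigenvalues are those of the sink.
\item If also $\hat\chi=p=0$, then $P^\ell=e^{-\te\hat\ell}$ and $W=W_*H_*^2e^{-2\te\hat\ell}$. By \eqref{gauge}, $\p_\tau\hat\ell=\hat NP^\ell-1=e^{-(3-\te)\hat\ell}-1$, with eigenvalue $\te-3$.
\end{itemize}
All eigenvalues thus have negative real part. Choose $0<b\le(1-\te)/2$ so that these real parts are below $-2b$. Then choose $m\ge7$ so large that $\vartheta=2/(m-3)$ satisfies $\vartheta\Lambda\le b$. This is possible because $\Lambda$ is independent of $m$.

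\paragraph{Continuity argument.}
Write $t=\tau-\tau_0$ and suppose that $\|\bv\|_3\le M\I$ on an interval starting at $t=0$. We shall fix $M\ge1$ first and then take $\I_0$ small. The constants $C$ below do not depend on $M$.

Initially $\|\bv\|_m\le C\I$, so \eqref{energy} gives $\|\bv\|_m\le C\I e^{\Lambda t}$. Now use \eqref{grad}, the bound $\eta\le\eta_0e^{-2bt}$ and the interpolation inequality $\|\bv\|_5\le C\|\bv\|_3^{1-\vartheta}\|\bv\|_m^\vartheta$. They yield
\[
\|\bg\|_3\le CM^{1-\vartheta}\I e^{-bt}.
\]
Duhamel's formula for \eqref{ode} gives
\[
\|\by(t)\|_3\le C\I e^{-2bt}+C\int_0^te^{-2b(t-t')}\left(M\I\|\by\|_3+\|\bg\|_3\right)dt' .
\]
For small $M\I$, Gronwall's inequality implies $\|\by\|_3\le CM^{1-\vartheta}\I e^{-bt}$. Integrating the first inequality of \eqref{low} and inserting the result in the second, we find
\[
\|\bv\|_3\le CM^{1-\vartheta}\I .
\]
For large $M$ this is at most $M\I/2$, which improves the assumed bound. The solution is therefore global, and the estimates hold for all $t$. They show that $\hat h$ converges, and they give \eqref{decay}.

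\paragraph{The original metric.}
The local expansion rate of $U^\mu$ is $H=F^{1/2}u^\mu\p_\mu(\ell-\frac12\ln F)$. By \eqref{ev}, the local EoS $-1-\frac23U^\mu\p_\mu H/H^2$ is a smooth function of $(\by,\bg,\hat h)$. It takes its critical value at $\by=\bg=0$, so it converges uniformly.

The lapse $N_g=F^{-1/2}N$ of $g$ and the quantity $1/H$ are both comparable to $e^{\epsilon(1-\tilde s/2)\tau}$. This proves the claim for $\epsilon<0$. For $\epsilon\ge0$, consider a causal geodesic with affine parameter $\sigma$ and energy $\mathsf E=N_g\,d\tau/d\sigma$. The spatial metric $h/F$ increases with $\tau$, because $\tilde s<2$. The geodesic equation therefore gives
\[
\frac{d\ln\mathsf E}{d\tau}\le N|\nb\ln N_g|_h\le C\eta .
\]
So $\mathsf E$ is bounded and $\sigma=\int N_g\,d\tau/\mathsf E$ diverges. This completes the proof of Theorem \ref{thm1}.\hfill$\square$

\section{Initial data without symmetry}
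\label{app:data}

We use the Hamilton--Jacobi ansatz of Salopek and Bond \cite{SB}. Near $(\ell,\chi)=(\tau_0,\chi_*)$, solve the linear equation $\mathsf H=-2G^{\ell J}\mathsf H_{,J}$ with
\[
\mathsf H(\tau_0,\chi)=H_*(\tau_0)\left[1-\tfrac12G_{\ell\chi}(\tau_0,\chi_*)\,(\chi-\chi_*)\right].
\]
The line $\ell=\tau_0$ is non-characteristic, since $G^{\ell\ell}>0$. For a small profile $\hat\psi(x)$ and a constant $c_0$, set
\[
k^i{}_j=c_0\mathsf H\delta^i_j,\qquad\pi^I=-2c_0G^{IJ}\mathsf H_{,J},\qquad\hat h_{ij}=\Psi^4\delta_{ij},
\]
where $\Psi$ has mean one. The last two constraints in \eqref{con} hold identically. For $\hat\psi=0$ and $c_0=1$ we have $K^i{}_j=\delta^i_j$ and $P^I=\delta^I_\ell$. At the critical point, the linearization of the Hamiltonian constraint in $(\Psi,c_0)$ is
\[
-8\eta^2\Delta\,\delta\Psi+2(6-G_{\ell\ell})\,\delta c_0 .
\]
This map is invertible, because $6-G_{\ell\ell}=2\V/H_*^2>0$. For fixed $\eta(\tau_0)$, the implicit function theorem gives data with small $\I$ for all sufficiently small $\hat\psi(x)$ and $\hat w$.

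\end{document}
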